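\documentclass[11pt,a4paper]{article}
\usepackage[comma]{natbib}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\def\MISE{\mathrm{MISE}}
\def\CV{\mathrm{CV}}
\def\AD{\mathrm{AD}}
\def\RE{\mathrm{RE}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
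\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{Minimax, adaptive and efficient selection of unconstrained bandwidth matrices for density derivative estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The accuracy of a kernel estimator of the $r$-th derivative of a $d$-variate density depends on a bandwidth matrix that must be chosen from the data. The known relative rates of convergence of unconstrained selectors are slower than $n^{-1/2}$, however smooth the density. This paper determines the best possible rate for every $d$, every $r$ and every Sobolev smoothness $s>r+2$, and shows that uniformly consistent selection is impossible for $s\le r+2$. There are three regimes. For $s<r+2+d/4$ cross validation is optimal, not only in rate but also in its limit law, which is computed explicitly. For $s>2r+4+d/4$ a truncated version of cross validation converges at rate $n^{-1/2}$ and attains the information bound. In between, the optimal rate is $n^{-4(s-r-2)/(4s+d)}$. A single automatic selector attains all these rates without knowledge of $s$, up to at most a power of $\log\log n$, and these losses are shown to be unavoidable.
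\end{abstract}

\section{Introduction}

Modes, ridges and clusters of a multivariate distribution are defined through the derivatives of its density. Kernel estimators of these derivatives need a bandwidth matrix, and \citet{CDW11} showed that constraining this matrix to be scalar or diagonal can be costly, more so as the order of the derivative grows. It is therefore natural to ask how accurately the optimal unconstrained matrix can be learned from a sample.

\citet{CD13}, building on \citet{DH05}, introduced cross validation (CV), plug-in (PI) and smoothed cross validation (SCV) selectors for this problem. For a $d$-variate density with $2r+6$ derivatives, their main theorem gives the relative rate of convergence to the minimizer of the mean integrated squared error (MISE) of the $r$-th derivative estimator. It is $n^{-d/(2d+4r+8)}$ for CV, and $n^{-2/(d+2r+6)}$ for PI and SCV when $d\ge2$. No lower bounds or limit laws are given there.

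More is known in the univariate case. For $r=0$, \citet{HM87} found the limit law of the CV bandwidth. \citet{HM91} established lower bounds for bandwidth selection, among them the root $n$ bound and bounds for densities of limited smoothness, and \citet{FM92} computed the best constant in the root $n$ case. Root $n$ selectors were constructed by \citet{JMP91} and \citet{Ch91}, among others. The latter discards the high frequencies of the sample characteristic function, with a cut-off that can be chosen from the data \citep{Ch92,Wu95}. \citet{Wu97} extended this method and the information bound to derivatives. At the other end of the smoothness scale, \citet{KL26} recently studied the consistency of a scalar plug-in rule when only a weak second derivative is available.

In several dimensions, \citet{SBS94} studied CV for constrained bandwidths. The closest results to ours are those of \citet{WT04}, who obtained root $n$ selectors and information bounds for diagonal bandwidths, $r=0$ and sufficiently smooth densities, and of \citet{WHCY14}, who gave root $n$ estimators of the vector functionals that appear in the asymptotic MISE. To our knowledge, optimal rates for unconstrained matrices were not available. Nor are we aware, even for $d=1$, of an exact optimality result outside the root $n$ regime, or of a selector that adapts optimally over the whole range of smoothness.

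Several of our tools come from the theory of quadratic functionals and of testing. The rate in the intermediate regime, and the random sign perturbations used to bound it from below, are those of \citet{BR88}. Adaptive estimation of such functionals costs a power of $\log n$ in mean squared error \citep{EL96}; see \citet{GN08} for a kernel construction. Rates for bandwidth selectors are customarily stated in probability, and we find that the cost is then a power of $\log\log n$, as in adaptive testing \citep{Sp96,In00}.

This paper gives the optimal rate for all $d$, $r$ and degrees of smoothness, the cost of adaptation, and the exact constants in two of the three regimes. Section~\ref{sec:2} sets out the framework. Section~\ref{sec:3} defines the selectors, states the results and compares them with the earlier rates. All proofs are in the appendix.

\section{Kernel density derivative estimation}\label{sec:2}

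Let $\bX_1,\dots,\bX_n$ be independent with density $f$ on $\mathbb R^d$ and characteristic function $\varphi$. The vector $\D^{\otimes r}f$ of all partial derivatives of order $r$ is estimated by $\D^{\otimes r}\hat f_\bH(\bx)=n^{-1}\sum_i\D^{\otimes r}K_\bH(\bx-\bX_i)$. Here $K_\bH(\bx)=|\bH|^{-1/2}K(\bH^{-1/2}\bx)$, and $\bH$ belongs to the set $\cF$ of positive definite matrices. The kernel $K$ is a spherically symmetric density with variance $m_2\bI_d$, so its characteristic function has the form $\kappa(\|\bt\|^2)$. We give the space $\cS$ of symmetric matrices the inner product $\langle\bA,\bB\rangle=\tr(\bA\bB)$, and we write
\[
k=r+2,\qquad h=n^{-1/(d+2k)},\qquad d\nu=(2\pi)^{-d}d\bt .
\]

By Parseval's identity, $\MISE_r(\bH)=\E\int\|\D^{\otimes r}\hat f_\bH-\D^{\otimes r}f\|^2$ satisfies
\begin{equation}\label{mise}
\MISE_r(\bH)=n^{-1}V(\bH)+\int\{1+\beta_n(\bt^\top\bH\bt)\}\|\bt\|^{2r}|\varphi|^2\,d\nu,
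\end{equation}
where $V(\bH)=\int\kappa(\bt^\top\bH\bt)^2\|\bt\|^{2r}d\nu$ and $\beta_n=(1-n^{-1})\kappa^2-2\kappa$. Note that $1+\beta_n=\beta-\kappa^2/n$ with $\beta=(1-\kappa)^2$. The asymptotic MISE at $\bH=h^2\bA$ is $h^4Q_f(\bA)$, where
\begin{equation}\label{Q}
Q_f(\bA)=V(\bA)+\tfrac14m_2^2\int(\bt^\top\bA\bt)^2\|\bt\|^{2r}|\varphi|^2\,d\nu .
\end{equation}

Smoothness is measured by the Sobolev norm $\|f\|_{2,s}^2=\int(1+\|\bt\|^2)^s|\varphi|^2d\nu$. Let $\cP(s,R)$ be the class of densities such that
\[
\|f\|_{2,s}\le R,\qquad\|f\|_\infty\le R,\qquad\int_{\|\bx\|\le R}f\ge0.9 .
\]
Every bounded density with $\|f\|_{2,s}<\infty$ belongs to it for large $R$. We call $f$ \emph{interior} if the three inequalities are strict, and \emph{regular} if it is also a strictly positive Schwartz function, such as a normal mixture.

The target is the minimizer $\bH_{\MISE,r}$ of \eqref{mise} over $\cF$. A selector $\tilde\bH$ is any measurable function of the sample with values in $\cS$, and its relative error is
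\[
\RE(\tilde\bH)=\|\tilde\bH-\bH_{\MISE,r}\|/\|\bH_{\MISE,r}\| .
\]
We say that $\RE=O_P(\rho_n)$ uniformly over a class if $\lim_{C\to\infty}\limsup_n\sup_fP_f(\RE>C\rho_n)=0$.

\section{Bandwidth selection methods}\label{sec:3}

The selectors below are all obtained from one criterion and differ only in a cut-off frequency. Throughout, $\omega_n\to\infty$ is a fixed sequence with $1\le\omega_n\le\log\log n$ for large $n$. It may grow as slowly as desired.

\subsection{Truncated cross validation method}

An unbiased estimator of $|\varphi(\bt)|^2$ is $U(\bt)=\{n(n-1)\}^{-1}\sum_{i\ne j}\cos\{\bt^\top(\bX_i-\bX_j)\}$. Following the idea of \citet{Ch91}, for $1\le T\le\infty$ put
\[
\CV_{r,T}(\bH)=n^{-1}V(\bH)+\int_{\|\bt\|\le T}\beta_n(\bt^\top\bH\bt)\|\bt\|^{2r}U(\bt)\,d\nu .
\]
For $T=\infty$ this is exactly the CV criterion of \citet{CD13}.

The criterion is minimized near a pilot matrix. Let $T_0=(n/\omega_n)^{1/(4k+d)}$, and let $\hat\varphi$ be the sample characteristic function. Define $\hat Q$ by replacing $|\varphi|^2$ with $|\hat\varphi|^2\,1\{\|\bt\|\le T_0\}$ in \eqref{Q}. This function is strictly convex and has a unique minimizer $\hat\bA_0\in\cF$. The selector $\hat\bH_T$ is a minimizer of $\CV_{r,T}$ over
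\begin{equation}\label{window}
\{\bH:\tfrac12h^2\hat\bA_0\preceq\bH\preceq2h^2\hat\bA_0\},
\end{equation}
where $\preceq$ is the positive semidefinite order. We call $\hat\bH_\infty$ the CV selector.

\subsection{Automatic choice of the cut-off}

Let $T_j=2^jT_0$, and let $J$ be the first index with $T_J\ge h^{-2}$. Divide the frequencies into the ball $S_0=\{\|\bt\|\le T_0\}$ and the shells $S_j=\{T_{j-1}<\|\bt\|\le T_j\}$. Put
\[
\hat\vartheta=\int_{S_0}|\hat\varphi|^2d\nu,\qquad\hat e_j=\int_{S_j}U\,d\nu,\qquad u_j=\omega_n+2\log\{1+|\log_2(hT_j)|\}.
\]
A shell with $1\le j\le J$ is declared \emph{significant} if
\[
\hat e_j>8n^{-1}\{\hat\vartheta\,\nu(S_j)\,u_j\}^{1/2}.
\]
Let $\hat T$ be the outer radius of the last significant shell, or $T_0$ if there is none. The adaptive selector is $\hat\bH_\AD=\hat\bH_{\hat T}$. It involves neither $s$ nor $R$.

\subsection{Convergence results}

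Assumptions (A1) and (A2), given in the appendix, are in force from now on. The first holds for the normal kernel, and the second for all large $R$. We begin by checking that the target is well defined.

\begin{lemma}\label{lem:target}
Let $s\ge k$. For all large $n$ and all $f\in\cP(s,R)$, the function $\MISE_r$ attains its minimum over $\cF$, and the eigenvalues of every minimizer lie between two fixed positive multiples of $h^2$. The function $Q_f$ has a unique minimizer $\bA_f$, and its Hessian $\cQ_f$ at $\bA_f$ is positive definite. If $s>k$, then $\bH_{\MISE,r}$ is unique and $h^{-2}\bH_{\MISE,r}\to\bA_f$ uniformly over $\cP(s,R)$.
\end{lemma}

The optimal exponent is
\[
\alpha(s)=\begin{cases}
d/(2d+4k),& k<s\le k+d/4,\\
4(s-k)/(4s+d),& k+d/4\le s\le2k+d/4,\\
1/2,& s\ge2k+d/4.
\end{cases}
\]

\begin{theorem}\label{thm:minimax}
Let $d\ge1$ and $r\ge0$.
\begin{enumerate}
\item[(i)] If $s>k$ and $T=n^{2/(4s+d)}$, then $\RE(\hat\bH_T)=O_P(n^{-\alpha(s)})$ uniformly over $\cP(s,R)$. For $k<s\le k+d/4$ the same holds for $T=\infty$.
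\item[(ii)] If $s>k$, there is $c>0$ such that
\[
\liminf_n\,\inf_{\tilde\bH}\sup_{f\in\cP(s,R)}P_f\{\RE(\tilde\bH)>cn^{-\alpha(s)}\}>0 .
\]
\item[(iii)] If $R$ is large enough, there is $c>0$ such that, for all large $n$ and whichever minimizer is designated as the target,
$\inf_{\tilde\bH}\sup_{f\in\cP(k,R)}P_f\{\RE(\tilde\bH)>c\}\ge1/2$.
\end{enumerate}
\end{theorem}

The classes grow as $s$ decreases, so part (iii) rules out uniform consistency for every $s\le k$.

To describe the limit laws, let $\mathsf H$ be the Hessian operator and $\Delta$ the Laplacian, and put
\[
\bW_f(\bt)=\|\bt\|^{2r}\beta'(\bt^\top\bA_f\bt)\,\bt\bt^\top,\qquad
\bGamma_f=\tfrac12m_2^2(-\Delta)^r\tr(\bA_f\mathsf H)\,\mathsf Hf .
\]
The second function is square integrable when $s\ge2k$. In that case define $\bxi_f=-2\cQ_f^{-1}\{\bGamma_f-\E\bGamma_f(\bX_1)\}$.

\begin{theorem}\label{thm:adaptive}
Let $\bar\rho_n(s)=(\sqrt{\log\log n}/n)^{4(s-k)/(4s+d)}$.
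\begin{enumerate}
\item[(i)] For every $s>k$ and $R$, uniformly over $\cP(s,R)$,
\[
\RE(\hat\bH_\AD)=\begin{cases}
O_P(\omega_n^{1/2}n^{-\alpha(s)}),& s\le k+d/4\ \text{ or }\ s=2k+d/4,\\
O_P(\bar\rho_n(s)),& k+d/4<s<2k+d/4,\\
O_P(n^{-1/2}),& s>2k+d/4.
\end{cases}
\]
In the last case, again uniformly,
\begin{equation}\label{linear}
h^{-2}(\hat\bH_\AD-\bH_{\MISE,r})=n^{-1}\sum_{i=1}^n\bxi_f(\bX_i)+o_P(n^{-1/2}).
\end{equation}
\item[(ii)] Suppose that $\cP(2k+d/4,R)$ has an interior point. There is $c>0$ such that, for every sequence of selectors $\tilde\bH$ and Lebesgue almost every $s\in(k+d/4,2k+d/4)$,
\[
\limsup_n\sup_{f\in\cP(s,R)}P_f\{\RE(\tilde\bH)>c\bar\rho_n(s)\}\ge1/3 .
\]
\item[(iii)] Let $f_0$ be regular in $\cP(s,R)$. Suppose either that $k<s\le k+d/4$ and $\RE(\tilde\bH)=o_P(n^{-\alpha(s)})$ at $f_0$, or that $s=2k+d/4$ and $\tilde\bH$ satisfies \eqref{linear} at $f_0$. Then $\sup_{f\in\cP(s,R)}P_f\{\RE(\tilde\bH)>Cn^{-\alpha(s)}\}\to1$ for every $C$.
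\end{enumerate}
\end{theorem}

Thus the iterated logarithm cannot be reduced, except on a null set of values of $s$. The arbitrarily slowly growing factor $\omega_n^{1/2}$ cannot be replaced by a constant for any selector that satisfies \eqref{linear} at smooth densities.

Let $\bZ_f^{\CV}$ and $\bZ_f^{\AD}$ be the centred normal elements of $\cS$ such that, for all $\bB\in\cS$,
\[
\Var\langle\cQ_f\bB,\bZ_f^{\CV}\rangle=2\|f\|_2^2\int\langle\bB,\bW_f\rangle^2d\nu,\qquad
\Var\langle\bB,\bZ_f^{\AD}\rangle=\Var\langle\bB,\bxi_f(\bX_1)\rangle .
\]

\begin{theorem}\label{thm:exact}
Let $s>k$, and let $f_0$ be interior to $\cP(s,R)$.
\begin{enumerate}
\item[(i)] Under any $f_n\in\cP(s,R)$ with $\|f_n-f_0\|_{2,s}\to0$, the matrix $h^{-d/2-2}(\hat\bH_\infty-\bH_{\MISE,r})$ converges in law to $\bZ_{f_0}^{\CV}$. If $s>2k+d/4$, then $n^{1/2}h^{-2}(\hat\bH_\AD-\bH_{\MISE,r})$ converges in law to $\bZ_{f_0}^{\AD}$.
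\item[(ii)] Let $\ell\ge0$ be bounded and uniformly continuous on $\cS$, with convex symmetric sublevel sets. Put
\[
\mathcal R_{n,\epsilon}(\tilde\bH)=\sup\big\{\E_f\ell\big(n^{\alpha(s)}h^{-2}(\tilde\bH-\bH_{\MISE,r})\big):f\in\cP(s,R),\ \|f-f_0\|_{2,s}\le\epsilon\big\}.
\]
Then
\[
\lim_{\epsilon\to0}\liminf_n\,\inf_{\tilde\bH}\mathcal R_{n,\epsilon}(\tilde\bH)=\lim_{\epsilon\to0}\limsup_n\mathcal R_{n,\epsilon}(\hat\bH)=\E\ell(\bZ),
\]
where $(\hat\bH,\bZ)=(\hat\bH_\infty,\bZ_{f_0}^{\CV})$ if $s<k+d/4$, and $(\hat\bH,\bZ)=(\hat\bH_\AD,\bZ_{f_0}^{\AD})$ if $s>2k+d/4$.
\end{enumerate}
\end{theorem}

Part (i) supplies the constant in the CV rate, which \citet{CD13} left undetermined. Part (ii) shows that for $s<k+d/4$ the variability of CV is exactly that imposed by the problem. For $d=1$, the law of $\bZ_f^{\AD}$ corresponds to the information bounds of \citet{FM92} and \citet{Wu97}. For $d=1$ and $r=0$, the bounds in Theorem~\ref{thm:minimax}(ii) are of the kind first obtained by \citet{HM91}.

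The densities considered by \citet{CD13} belong to $\cP(2r+6,R)$ for some $R$. At that smoothness the optimal rate is $n^{-1/2}$ for $d\le8$, whatever the value of $r$, and $n^{-(4r+16)/(d+8r+24)}$ for $8\le d\le4r+16$. So for $d<4r+16$, the selector $\hat\bH_\AD$ improves on all three of their rates by a power of $n$. For $d\ge4r+16$, their CV rate cannot be improved uniformly over $\cP(2r+6,R)$. Table~\ref{tab} lists some values. For Schwartz densities, $\hat\bH_\AD$ is root $n$ and efficient in every dimension.

\begin{table}[t]
\centering
\begin{tabular}{lccccccccc}
\hline
&\multicolumn{3}{c}{$r=0$}&\multicolumn{3}{c}{$r=1$}&\multicolumn{3}{c}{$r=2$}\\
&CV&PI/SCV&$\alpha$&CV&PI/SCV&$\alpha$&CV&PI/SCV&$\alpha$\\
\hline
$d=2$&1/6&1/4&1/2&1/8&1/5&1/2&1/10&1/6&1/2\\
$d=5$&5/18&2/11&1/2&5/22&2/13&1/2&5/26&2/15&1/2\\
$d=8$&1/3&1/7&1/2&2/7&1/8&1/2&1/4&1/9&1/2\\
$d=12$&3/8&1/9&4/9&1/3&1/10&5/11&3/10&1/11&6/13\\
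\hline
\end{tabular}
\caption{Exponents of the relative rates in \citet{CD13}, and the optimal exponent $\alpha=\alpha(2r+6)$.}\label{tab}
\end{table}

We have not determined the exact constant for $k+d/4\le s\le2k+d/4$. Our assumption on the kernel is stronger than that of \citet{CD13}, and our CV selector is minimized over \eqref{window} rather than over all of $\cF$. The results are asymptotic, and finite sample behaviour is not examined here.

\appendix
\section{Appendix: proofs}

The assumptions are the following.
\begin{enumerate}
\item[(A1)] $K$ is a spherically symmetric probability density with variance $m_2\bI_d$. The function $\kappa$ has $d^2+2$ continuous derivatives on $[0,\infty)$, and $|\kappa^{(j)}(u)|\le C(1+u)^{-j-b}$ for $0\le j\le d^2+2$ and some $b>r+d/2$.
\item[(A2)] $\cP(s,R)$ has an interior point.
\end{enumerate}
Any interior density is a limit of regular ones in $\|\cdot\|_{2,s}$. To see this, mollify it, cut it off smoothly, renormalize, and mix in a small multiple of a normal density.

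Below, $c$ and $C$ are positive constants that do not depend on $n$ or $f$, inequalities hold for all large $n$, and $O_P$, $o_P$ are uniform over $\cP(s,R)$. We use $nh^{d+2k}=1$ repeatedly. The symbol $\nabla$ denotes differentiation in $\bA\in\cS$, and $\check w(\bx)=\int e^{-i\bt^\top\bx}w(\bt)\,d\nu$. Put
\begin{gather*}
M_f(\bA)=h^{-4}\MISE_r(h^2\bA),\qquad\hat M_T(\bA)=h^{-4}\CV_{r,T}(h^2\bA),\qquad\bA_n=\bA_n(f)=h^{-2}\bH_{\MISE,r},\\
w_\bA(\bt)=h^{-4}\|\bt\|^{2r}\beta_n(h^2\bt^\top\bA\bt),\qquad w^0_\bA(\bt)=\tfrac14m_2^2\|\bt\|^{2r}(\bt^\top\bA\bt)^2 .
\end{gather*}
Then $\nabla M_f=\nabla V+\int\nabla w_\bA|\varphi|^2d\nu$ and $\hat M_T=V+\int_{\|\bt\|\le T}w_\bA U\,d\nu$.

Let $a=2b+4$, so that $a>2k+d$. Uniformly for $\bA$ in a compact subset of $\cF$,
\begin{align}
\|\nabla^jw_\bA(\bt)\|&\le C\bar w(\bt),\quad\bar w(\bt)=(1+\|\bt\|)^{2k}(1+h\|\bt\|)^{-a},&&1\le j\le d^2+2,\label{w1}\\
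\|\nabla^j(w_\bA-w^0_\bA)(\bt)\|&\le C(1+\|\bt\|)^{2k}\min\{1,h^2(1+\|\bt\|)^2\},&&j=1,2.\label{w2}
\end{align}
Indeed, $\nabla^jw_\bA=h^{2j-4}\|\bt\|^{2r}\beta_n^{(j)}(h^2\bt^\top\bA\bt)(\bt\bt^\top)^{\otimes j}$. For the part coming from $\beta$, use $|\beta^{(j)}(u)|\le C(1+u)^{-j-b}$, $\beta'(0)=0$ and $\beta''(0)=m_2^2/2$. The part coming from $\kappa^2/n$ is at most $Cn^{-1}h^{-2}\bar w\le Ch^2\bar w$.

\begin{proof}[Proof of Lemma~\ref{lem:target}]
In polar coordinates, $V(\bA)$ is a constant multiple of the integral of $(\theta^\top\bA\theta)^{-r-d/2}$ over the unit sphere. Hence $V$ is smooth and convex, and its Hessian is positive definite. A change of variables also gives $V(\bA)\ge c|\bA|^{-1/2}\|\bA\|^{-r}$.

Since $K$ is a density, $\kappa(u)<1$ for $u>0$. With (A1) this gives $c\min(1,u)^2\le\beta(u)\le Cu^2$. The third condition defining $\cP(s,R)$ implies $|\varphi(\bt)|\ge1/2$ for $\|\bt\|\le1/(2R)$. Therefore $M_f(\bI_d)+Q_f(\bI_d)\le C$, while
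\[
M_f(\bA)\ge V(\bA)+c\min(h^{-2},\|\bA\|)^2-R^2/(nh^4),\qquad Q_f(\bA)\ge V(\bA)+c\|\bA\|^2 .
\]
It follows that both functions attain their minima, and that all minimizers lie in a fixed set $\{\lambda^{-1}\bI_d\preceq\bA\preceq\lambda\bI_d\}$. Let
\[
\cA=\{\bA:(4\lambda)^{-1}\bI_d\preceq\bA\preceq4\lambda\bI_d\}.
\]
On $\cA$, the Hessian of the convex function $Q_f$ is Lipschitz and has eigenvalues in $[c,C]$, uniformly in $f$. If $s>k$, then \eqref{w2} gives
\[
\sup_\cA\|\nabla^j(M_f-Q_f)\|\le Ch^{2\min(1,s-k)},\qquad j=1,2 .
\]
So $M_f$ is strongly convex on $\cA$, its minimizer is unique, and $\|\bA_n-\bA_f\|\le C\|\nabla M_f(\bA_f)\|\to0$.
\end{proof}

We record three consequences. First, $\RE(\tilde\bH)$ lies between constant multiples of $\|h^{-2}\tilde\bH-\bA_n\|$. Second, $\bA_f$ and $\cQ_f$ are continuous in $f$ for $\|\cdot\|_{2,k}$. Third, let $f,f_0\in\cP(s,R)$ with $s>k$, and put
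\[
\bdelta_n(f)=\nabla M_f(\bA_n(f_0))=\int\nabla w_{\bA_n(f_0)}\,(|\varphi|^2-|\varphi_0|^2)\,d\nu .
\]
Integrating the Hessian of $M_f$ between $\bA_n(f_0)$ and $\bA_n(f)$ gives
\begin{align}
\|\bA_n(f)-\bA_n(f_0)\|&\ge c\|\bdelta_n(f)\|,\label{shift1}\\
\bA_n(f)-\bA_n(f_0)&=-\{\cQ_{f_0}^{-1}+o(1)\}\bdelta_n(f)\quad\text{if }\|f-f_0\|_{2,k}\to0.\label{shift2}
\end{align}

\subsection{Convergence rate for a fixed cut-off}

For a real even $w\in L^1\cap L^2$, Hoeffding's decomposition reads
\[
\int w\,(U-|\varphi|^2)\,d\nu=\cL(w)+\cD(w).
\]
Here $\cL(w)=2n^{-1}\sum_i\{\check w*f(\bX_i)-\E\check w*f(\bX_1)\}$, and $\cD(w)$ is the degenerate part of the $U$-statistic with kernel $\check w(\bx-\by)$. The density of $\bX_1-\bX_2$ is bounded by $\|f\|_2^2$. So Parseval's identity gives
\begin{equation}\label{var}
\E\cL(w)^2\le\frac{4R}{n}\int w^2|\varphi|^2d\nu,\qquad\E\cD(w)^2\le\frac{2\|f\|_2^2}{n(n-1)}\int w^2d\nu .
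\end{equation}
The definition of $\cL(w)$ and the first bound extend to all $w$ with $w\varphi\in L^2$.

For a function $F$ on $\cA$, let $\|F\|_*=\max_{j=1,2}\sup_\cA\|\nabla^jF\|$. Since $\dim\cS\le d^2$, the Sobolev embedding theorem gives $\|F\|_*^2\le C\sum_{j=1}^{d^2+2}\int_\cA\|\nabla^jF\|^2$. Combining this with \eqref{w1} and \eqref{var}, for any symmetric set $S$ of frequencies,
\begin{equation}\label{sup}
\E\|\cL(1_Sw_\cdot)\|_*^2\le\frac Cn\int_S\bar w^2|\varphi|^2d\nu,\qquad\E\|\cD(1_Sw_\cdot)\|_*^2\le\frac C{n^2}\int_S\bar w^2d\nu .
\end{equation}
Moreover, with $\cE(T)=\|\hat M_T-M_f\|_*$ and $S=\{\|\bt\|\le T\}$,
\begin{equation}\label{decomp}
\cE(T)\le\|\cL(1_Sw_\cdot)\|_*+\|\cD(1_Sw_\cdot)\|_*+C\int_{\|\bt\|>T}\bar w|\varphi|^2d\nu .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $s>k$. Then $\hat\vartheta/\|f\|_2^2=1+o_P(1)$. If $T$ is a possibly random cut-off with $\cE(T)=o_P(1)$, then
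\[
h^{-2}\hat\bH_T-\bA_n=-\{\cQ_f^{-1}+o_P(1)\}\nabla(\hat M_T-M_f)(\bA_n).
\]
In particular, $\RE(\hat\bH_T)\le C\cE(T)$ with probability tending to one.
\end{lemma}

\begin{proof}
We have $|\hat\varphi|^2=U+(1-U)/n$ and $|U|\le1$. By \eqref{var}, for each even polynomial $p$ of degree at most $2k$,
\[
\int_{S_0}p|\hat\varphi|^2d\nu-\int p|\varphi|^2d\nu=O_P\big(n^{-1/2}T_0^k+n^{-1}T_0^{2k+d}+T_0^{-2(s-k)}\big)=o_P(1).
\]
Taking $p=1$ proves the first claim, because $\|f\|_2\ge c$. The same display shows that $\nabla\hat Q(\bA_f)=o_P(1)$. As $\hat Q$ is convex on $\cF$ and $\nabla^2\hat Q\succeq\nabla^2V$, we get $\hat\bA_0-\bA_f=o_P(1)$.

Consequently, with probability tending to one, the set \eqref{window} divided by $h^2$ is contained in $\cA$ and contains a ball of fixed radius around $\bA_n$. On it $\hat M_T$ is uniformly strongly convex, and $\|\nabla\hat M_T(\bA_n)\|\le\cE(T)$. The minimizer is thus within $C\cE(T)$ of $\bA_n$, so it is an interior point and the gradient vanishes there. Now integrate $\nabla^2\hat M_T=\cQ_f+o_P(1)$ along the segment joining it to $\bA_n$.
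\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(i)]
Let $T$ be deterministic and $\tau=\min(T,1/h)$. From \eqref{sup} and \eqref{decomp},
\begin{equation}\label{three}
\cE(T)=O_P\big(n^{-1/2}\tau^{(2k-s)_+}+n^{-1}\tau^{2k+d/2}+T^{-2(s-k)}(1+hT)^{-a}\big).
\end{equation}
Write $T^*_s=n^{2/(4s+d)}$, which solves $T^{-2s}=T^{d/2}/n$.

If $s\le k+d/4$, then $T^*_s\ge1/h$. For $T=T^*_s$ or $T=\infty$, the first term in \eqref{three} is $h^{d/2+\min(k,s-k)}$ and the second is $h^{d/2}=n^{-\alpha(s)}$. The third is zero or $n^{-1}T^{2k+d/2}(1+hT)^{-a}\le h^{d/2}$.

If $s>k+d/4$ and $T=T^*_s$, then $\tau=T$ and the last two terms are at most $n^{-4(s-k)/(4s+d)}$. The first term is $T^{-d/4}$ times this quantity if $s<2k$, and is $n^{-1/2}$ otherwise. Lemma~\ref{lem:lin} completes the proof.
\end{proof}

Note for later use that, when $s<2k+d/4$, the first term in \eqref{three} is smaller than $n^{-\alpha(s)}$ by a power of $n$.

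\subsection{Convergence rate for the adaptive cut-off}

We use the following case of \citet[Theorem~3.4]{HRB03}. Let $q$ be a bounded symmetric degenerate kernel, and let $\|q\|_{\rm op}$ be its norm as an integral operator on $L^2(f)$. There is a universal constant $C_0$ such that, for $u>0$ and with probability at least $1-C_0e^{-u}$,
\begin{multline*}
\Big|\sum_{i<j}q(\bX_i,\bX_j)\Big|\le3\Big\{\tbinom n2u\E q(\bX_1,\bX_2)^2\Big\}^{1/2}\\
+C_0\Big[nu\|q\|_{\rm op}+\big\{nu^3\sup_{\bx}\E q(\bx,\bX_1)^2\big\}^{1/2}+u^2\|q\|_\infty\Big].
\end{multline*}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}(i)]
For $1\le j\le J$ put
\[
e_j=\int_{S_j}|\varphi|^2d\nu\le CT_j^{-2s},\qquad v_j=\nu(S_j)\asymp T_j^d,\qquad z_j=n^{-1}\|f\|_2(v_ju_j)^{1/2}.
\]
The degenerate kernel $q$ of $\cD(1_{S_j})$ satisfies $\E q^2\le\|f\|_2^2v_j$, $\|q\|_{\rm op}\le R$, $\sup_{\bx}\E q(\bx,\bX_1)^2\le Cv_j$ and $\|q\|_\infty\le4v_j$. Also $n^c\le v_j\le Ch^{-2d}$ and $u_j\le C\log\log n$. Take $u=u_j$ in the inequality above and divide by $\binom n2$. The first term is at most $\{3\sqrt2+o(1)\}z_j$, and the others are $o(z_j)$, uniformly in $j$. Hence $P(|\cD(1_{S_j})|>5z_j)\le C_0e^{-u_j}$. By \eqref{var} and Chebyshev's inequality,
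\[
P\{|\cL(1_{S_j})|>(e_j+z_j)/2\}\le C/(nz_j)\le CT_j^{-d/2}.
\]
These probabilities add up to $O(e^{-\omega_n}+T_0^{-d/2})=o(1)$. So, with probability tending to one, $|\hat e_j-e_j|\le e_j/2+6z_j$ for all $j$. By Lemma~\ref{lem:lin} we may also assume that each threshold lies between $7z_j$ and $9z_j$.

On this event, a significant shell has $e_j\ge2z_j/3$ and any other shell has $e_j\le30z_j$. The first inequality forces $T_j\le CT^*_s$. Using also $T_J\ge h^{-2}$ and $h^a\le n^{-1}$, we obtain
\begin{gather}
\hat T\le\max(T_0,CT^*_s),\label{That}\\
\int_{\|\bt\|>\hat T}\bar w|\varphi|^2d\nu\le C\sum_{j=1}^JT_j^{2k}(1+hT_j)^{-a}\min\big\{n^{-1}T_j^{d/2}u_j^{1/2},\,T_j^{-2s}\big\}+Cn^{-1}.\label{bias}
\end{gather}

To bound the two stochastic terms in \eqref{decomp} at $\hat T$, we sum \eqref{sup} over the sets $S_j$ allowed by \eqref{That}. For $s\le2k+d/4$ we have $T_0\le T^*_s$. With $\tau=\min(T^*_s,1/h)$, the degenerate parts contribute
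\[
O_P\Big(n^{-1}\sum_jT_j^{2k+d/2}(1+hT_j)^{-a}\Big)=O_P(n^{-1}\tau^{2k+d/2})=O_P(n^{-\alpha(s)}).
\]
For $s<2k+d/4$ the linear parts contribute $O_P(n^{-1/2}\tau^{(2k-s)_+}\log n)=o_P(n^{-\alpha(s)})$. For $s=2k+d/4$ they contribute $O_P(n^{-1/2}(1+\sum_{j\ge1}T_j^{2k-s}))=O_P(n^{-1/2})$.

It remains to bound \eqref{bias}. If $s\le k+d/4$, use the first entry of the minimum. The sum is then at most
\[
Ch^{d/2}\sum_j(hT_j)^{2k+d/2}(1+hT_j)^{-a}u_j^{1/2}\le C\omega_n^{1/2}h^{d/2},
\]
since the weights decay geometrically on both sides of $hT_j=1$. If $k+d/4<s<2k+d/4$, use $u_j\le C\log\log n$ and split the sum at $(n/\sqrt{\log\log n})^{2/(4s+d)}$. The two geometric series are $O(\bar\rho_n(s))$. If $s\ge2k+d/4$, the sum is at most $CT_0^{-2(s-k)}$. This is $C(\omega_n/n)^{1/2}$ for $s=2k+d/4$, and $o(n^{-1/2})$ for larger $s$. Lemma~\ref{lem:lin} now gives the stated rates for $s\le2k+d/4$.

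Finally let $s>2k+d/4$. Then \eqref{That} gives $\hat T=T_0$, and $\cE(T_0)=O_P(n^{-1/2})$ by \eqref{three}. The degenerate term is $O_P(n^{-1}T_0^{2k+d/2})=O_P((n\omega_n)^{-1/2})$. Since $s>2k$, \eqref{w2} and $\bA_n-\bA_f\to0$ imply
\[
\int\|1_{S_0}\nabla w_{\bA_n}-\nabla w^0_{\bA_f}\|^2|\varphi|^2d\nu\to0
\]
uniformly. By \eqref{var}, $\nabla(\hat M_{T_0}-M_f)(\bA_n)=\cL(\nabla w^0_{\bA_f})+o_P(n^{-1/2})$. As $\varphi\nabla w^0_{\bA_f}$ is the Fourier transform of $\bGamma_f$, Lemma~\ref{lem:lin} yields \eqref{linear}.
\end{proof}

\subsection{Limit distributions}

\begin{lemma}\label{lem:clt}
Let the sample have density $f_n\le R$. Let $q_n$ be symmetric kernels with $|q_n|\le C$, $\sup_{\bx}\int|q_n(\bx,\by)|d\by\le Ch^d$ and $2h^{-d}\E q_n(\bX_1,\bX_2)^2\to\sigma^2$. Then the degenerate part of $(nh^{d/2})^{-1}\sum_{i\ne j}q_n(\bX_i,\bX_j)$ converges in law to $N(0,\sigma^2)$.
\end{lemma}

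\begin{proof}
We may assume $\sigma>0$. The degenerate kernel $q$ differs from $q_n$ by $O(h^d)$. So $|q|\le C$, $\E|q(\bx,\bX_1)|\le Ch^d$ and $\E q^2\sim\sigma^2h^d/2$. Put $G(\bx,\by)=\E q(\bx,\bX_1)q(\by,\bX_1)$. By \citet[Theorem~1]{Ha84}, the standardized statistic is asymptotically normal provided that $(\E G^2+n^{-1}\E q^4)/(\E q^2)^2\to0$. That theorem covers varying $f_n$ on writing each $\bX_i$ as a function of a uniform variable. Here $\E q^4\le Ch^d$, $|G|\le Ch^d$ and $\E|G|\le Ch^{2d}$, so the ratio is $O(h^d+n^{-1}h^{-d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(i)]
For $T=\infty$ the linear term in \eqref{three} is $o(h^{d/2})$ and the last term vanishes. By Lemma~\ref{lem:lin}, it suffices to find the limit of $h^{-d/2}\cD(\nabla w_{\bA_n})$. We have
\begin{equation}\label{Wn}
\nabla w_{\bA_n}(\bt)=h^{-2k}\bW_n(h\bt),\qquad\bW_n(\bt)=\|\bt\|^{2r}\beta_n'(\bt^\top\bA_n\bt)\,\bt\bt^\top .
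\end{equation}
By (A1), $\bW_n$ is uniformly bounded and converges to $\bW_{f_0}$ in $L^2$. For a real even $W$, \eqref{var} bounds the variance of $h^{-d/2}\cD(h^{-2k}W(h\,\cdot))$ by $C\int W^2$. Hence, by approximation in $L^2$ and the Cram\'er--Wold device, we need only treat a fixed Schwartz function $W$. The statistic is then $n/(n-1)$ times that of Lemma~\ref{lem:clt}, with $q_n(\bx,\by)=\check W((\bx-\by)/h)$. The density of $\bX_1-\bX_2$ under $f_n$ converges uniformly to a continuous function with value $\|f_0\|_2^2$ at the origin. Therefore $\sigma^2=2\|f_0\|_2^2\int W^2d\nu$, as required.

For the second assertion use \eqref{linear}. We have $\bGamma_{f_n}\to\bGamma_{f_0}$ in $L^2$, and $f_n\to f_0$ in $L^2$ with $f_n\le R$. So the covariances of $\bxi_{f_n}(\bX_1)$ converge and Lindeberg's condition holds.
\end{proof}

The same observations show that the laws of $\bZ_f^{\CV}$ and $\bZ_f^{\AD}$ are continuous in $f\in\cP(s,R)$, for the respective ranges of $s$.

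\subsection{Lower bounds for the constants}

We use the H\'ajek--Le Cam asymptotic minimax theorem \citep[see][]{LC86,vdV98} in the following form. Let $\mathcal C$ be a closed convex cone with nonempty interior in a Euclidean space. Suppose that, under $P_{n,0}$ and for $\theta\in\mathcal C$,
\begin{equation}\label{lan}
\log\frac{dP_{n,\theta}}{dP_{n,0}}=\langle\theta,Y_n\rangle-\tfrac12\langle\theta,\Sigma\theta\rangle+o_P(1),\qquad Y_n\to Y\sim N(0,\Sigma)\text{ in law}.
\end{equation}
Then, for any linear map $\mathcal T$ into $\cS$ and any estimators $\tilde Y_n$,
\begin{equation}\label{lam}
\sup_{F\subset\mathcal C\text{ finite}}\liminf_n\max_{\theta\in F}\E_{n,\theta}\ell(\tilde Y_n-\mathcal T\Sigma\theta)\ge\E\ell(\mathcal TY).
\end{equation}
The theorem is usually stated for the whole space. It holds for a cone because the minimax risk over a finite set in the limiting normal shift experiment is translation invariant, and every finite set has a translate in $\mathcal C$.

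\begin{proof}[Proof of Theorem~\ref{thm:exact}(ii)]
The value of the limit for $\hat\bH$ follows from part (i) by a diagonal argument. For the lower bound we may assume that $f_0$ is regular, because regular densities are dense among the interior ones and the law of $\bZ$ is continuous in $f_0$. We apply \eqref{lam} to $\tilde Y_n=n^{\alpha(s)}\{h^{-2}\tilde\bH-\bA_n(f_0)\}$.

\medskip\noindent\emph{The case $s>2k+d/4$.} For $\bB\in\cS$, let $f_{n,\bB}=f_0(1+n^{-1/2}\langle\bB,\bxi_{f_0}\rangle)$. These densities eventually belong to each of the neighbourhoods considered. They satisfy \eqref{lan} with $Y_n=n^{-1/2}\sum_i\bxi_{f_0}(\bX_i)$. By \eqref{w2} and \eqref{shift2},
\[
n^{1/2}\{\bA_n(f_{n,\bB})-\bA_n(f_0)\}\to-2\cQ_{f_0}^{-1}\int\bGamma_{f_0}\langle\bB,\bxi_{f_0}\rangle f_0=\Sigma\bB .
\]
Now apply \eqref{lam} with $\mathcal T$ the identity.

\medskip\noindent\emph{The case $s<k+d/4$.} We proceed in four steps.

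\emph{Step 1: the alternatives.} Fix $L,N\ge1$ and a vector $\bpsi$ of $p$ real orthonormal functions in $C_c^\infty((0,L)^d)$, each with integral zero. Let $\bx_l$ run through $hL\mathbb Z^d\cap[-N,N]^d$, and put $\bpsi_l(\bx)=h^{-d/2}\bpsi((\bx-\bx_l)/h)$. These functions have disjoint supports, and
\[
h^d\sum_lf_0(\bx_l)^2\to\varrho:=L^{-d}\int_{[-N,N]^d}f_0^2 .
\]
For a positive semidefinite $p\times p$ matrix $\bTheta$, and independent vectors $\bzeta_l$ of $p$ independent random signs, let
\[
g=\gamma^{1/2}\sum_lf_0(\bx_l)\,\bzeta_l^\top\bTheta^{1/2}\bpsi_l,\qquad\gamma=h^{d/2}/n .
\]
Then $\|g\|_\infty\le Ch^{k+d/4}$. Interpolation between integer orders gives $\|g\|_{2,s}\le Ch^{k+d/4-s}\to0$. So, for large $n$, every realization of $f_0+g$ is a density in the neighbourhood considered. Let $P_{n,\bTheta}$ be the mixture over the signs of the laws of the sample, and let $\Lambda_n=dP_{n,\bTheta}/dP_{n,0}$.

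\emph{Step 2: the likelihood ratio.} Put $\sigma^2=\varrho\|\bTheta\|^2/2$. Uniformly in $l$, we have $\int\bpsi_l\bpsi_l^\top/f_0=\{\bI_p+o(1)\}/f_0(\bx_l)$. For an independent copy $g'$ of $g$, therefore,
\[
n\int gg'/f_0=h^{d/2}\sum_lf_0(\bx_l)\,\bzeta_l^\top\{\bTheta+o(1)\}\bzeta_l' .
\]
The summands are independent, centred and $O(h^{d/2})$, with total variance tending to $2\sigma^2$. Hence
\begin{equation}\label{second}
\E_0\Lambda_n^2=\E\Big(1+\int gg'/f_0\Big)^n\le\E\exp\Big(n\int gg'/f_0\Big)\to e^{\sigma^2}.
\end{equation}

Let $\tilde\bpsi_l=f_0(\bx_l)\bpsi_l/f_0$, which has mean zero under $f_0$, and define the symmetric matrix
\[
Y_n=\tfrac12\gamma\sum_{i\ne j}\sum_l\tilde\bpsi_l(\bX_i)\tilde\bpsi_l(\bX_j)^\top .
\]
Apply Lemma~\ref{lem:clt} with $q_n(\bx,\by)=\frac12h^d\sum_l\tilde\bpsi_l(\bx)^\top\bTheta\tilde\bpsi_l(\by)$. Under $f_0$, and under $f_0+g$ for any choice of signs, the degenerate part of $\langle\bTheta,Y_n\rangle$ converges to $N(0,\sigma^2)$. Under $f_0$ there is no other part, and the argument applies to every symmetric $\bTheta$. So $Y_n\to N(0,\Sigma)$, with $\Sigma$ equal to $\varrho/2$ times the identity.

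Under $f_0+g$, the mean of $\tilde\bpsi_l$ is $\bmu_l=\gamma^{1/2}f_0(\bx_l)\{\bI_p+o(1)\}\bTheta^{1/2}\bzeta_l$. The linear part of $\langle\bTheta,Y_n\rangle$ has variance at most $C\gamma^2n^3\sum_l\|\bmu_l\|^2\le Ch^{d/2}$. The mean of $\langle\bTheta,Y_n\rangle$ is
\[
\tfrac12\gamma n(n-1)\sum_l\bmu_l^\top\bTheta\bmu_l=\tfrac12h^d\sum_lf_0(\bx_l)^2\bzeta_l^\top\bTheta^2\bzeta_l+o(1),
\]
which tends to $\sigma^2$ in probability over the signs. Thus $\langle\bTheta,Y_n\rangle\to N(\sigma^2,\sigma^2)$ under $P_{n,\bTheta}$.

We now identify $\Lambda_n$ by a second moment argument, as in \citet{Ja95}. Let $Z\sim N(0,\sigma^2)$, and let $F$ be bounded and continuous. Expanding the square, and using \eqref{second} and the two limit laws,
\[
\limsup_n\E_0\{\Lambda_n-F(\langle\bTheta,Y_n\rangle)\}^2\le\E\{e^{Z-\sigma^2/2}-F(Z)\}^2 .
\]
Taking $F(z)=\min(e^{z-\sigma^2/2},m)$ and letting $m\to\infty$ proves \eqref{lan} on the cone of positive semidefinite matrices.

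\emph{Step 3: the shift of the target.} Fix $\bB\in\cS$. Put $w=\langle\bB,\nabla w_{\bA_n(f_0)}\rangle$ and $W=\langle\bB,\bW_{f_0}\rangle$, and let $\bG_\bB=\iint\check W(\bx-\by)\bpsi(\bx)\bpsi(\by)^\top d\bx\,d\by$. Then
\[
\langle\bB,\bdelta_n(f_0+g)\rangle=2\int(\check w*f_0)g+\int(\check w*g)g .
\]
The first term is centred over the signs. By Bessel's inequality and \eqref{w1}, its variance is at most $C\gamma\|\check w*f_0\|_2^2\le C\gamma=o(h^d)$.

The second term is a quadratic form in $O(h^{-d})$ signs. By \eqref{Wn}, its matrix has operator norm at most $C\gamma h^{-2k}=Ch^{3d/2}$, so its variance is $O(h^{2d})$. Its mean is $h^{3d/2}\sum_lf_0(\bx_l)^2\{\langle\bTheta,\bG_\bB\rangle+o(1)\}$.

Hence $h^{-d/2}\langle\bB,\bdelta_n(f_0+g)\rangle\to\varrho\langle\bTheta,\bG_\bB\rangle$ in probability. By \eqref{shift2}, $h^{-d/2}\{\bA_n(f_0+g)-\bA_n(f_0)\}\to\mathcal T\Sigma\bTheta$ in probability, where $\mathcal T$ is defined by $\langle\cQ_{f_0}\bB,\mathcal T\bTheta\rangle=-2\langle\bTheta,\bG_\bB\rangle$. A supremum of risks dominates their average over the signs, and $\ell$ is bounded and uniformly continuous. So \eqref{lam} gives the lower bound $\E\ell(\mathcal TY)$, where
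\[
\Var\langle\cQ_{f_0}\bB,\mathcal TY\rangle=2L^{-d}\|\bG_\bB\|^2\int_{[-N,N]^d}f_0^2 .
\]

\emph{Step 4: passage to the limit.} Let $p\to\infty$ along an orthonormal basis, made of $C_c^\infty$ functions, of the functions in $L^2((0,L)^d)$ with integral zero. Convolution with $\check W$ has operator norm at most $\|W\|_\infty$. Projecting out the constants on both sides therefore changes its squared Hilbert--Schmidt norm by at most $2\|W\|_\infty^2$. So
\[
\lim_{p\to\infty}\|\bG_\bB\|^2=\int_{(0,L)^d}\int_{(0,L)^d}\check W(\bx-\by)^2d\bx\,d\by+O(1).
\]
After division by $L^d$, this tends to $\int\check W^2=\int W^2d\nu$ as $L\to\infty$. Letting finally $N\to\infty$, the law of $\mathcal TY$ converges to that of $\bZ^{\CV}_{f_0}$.
\end{proof}

\subsection{Lower bounds for the rates}

Let $f_0$ be regular. Take a nonzero $\chi\in C_c^\infty((0,1)^d)$ and put $\psi=\partial_1^d\chi$. For $\sigma\in[k+d/4,2k+d/4]$, a power of two $T$, and independent random signs $\zeta_l$, define
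\[
g_{T,\sigma}(\bx)=c_1T^{-\sigma}\sum_{l\in\{0,\dots,T-1\}^d}\zeta_l\,\psi(T\bx-l).
\]
Then $\|g_{T,\sigma}\|_\infty\le Cc_1T^{-\sigma}$ and, by interpolation, $\|g_{T,\sigma}\|_{2,\sigma}\le Cc_1$. Fix $c_1$ small. If $s\le\sigma$ and $f_0$ is regular in $\cP(s,R)$, then $f_0+g_{T,\sigma}\in\cP(s,R)$ for all large $T$. Let $P_{T,\sigma}$ be the mixture over the signs of the laws of the sample, and let $P_0$ be the law under $f_0$.

\begin{lemma}\label{lem:mix}
The following hold with constants that do not depend on $\sigma$.
\begin{enumerate}
\item[(a)] There is $\eta_0>0$ such that, for $1/\eta_0\le T\le\eta_0/h$ and all signs,
\[
\|\bA_n(f_0+g_{T,\sigma})-\bA_n(f_0)\|\ge cT^{-2(\sigma-k)} .
\]
\item[(b)] Let $\bar P$ be the average of $m$ laws $P_{T,\sigma}$ with distinct values of $T$, each satisfying $nT^{-2\sigma-d/2}\le x$. Then $\E_0(d\bar P/dP_0-1)^2\le Ce^{Cx^2}/m$.
\end{enumerate}
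\end{lemma}

\begin{proof}
(a) Put $\bA=\bA_n(f_0)$, $w=\langle\bA,\nabla w_\bA\rangle$ and $g=g_{T,\sigma}$. Since $\langle\bA,\nabla w^0_\bA\rangle=2w^0_\bA$, \eqref{w2} gives
\[
w(\bt)\ge c\|\bt\|^{2k}-Ch^2(1+\|\bt\|)^{2k+2}.
\]
The summands of $g$ have disjoint supports. So, for each integer $j\ge0$, the integral of the squared derivatives of $g$ of order $j$ is a positive constant times $T^{2j-2\sigma}$. Hence $\int(\check w*g)g\ge T^{2k-2\sigma}(c-Ch^2T^2)$.

Next, $g=c_1T^{-\sigma-d}\partial_1^d\tilde g$ with $\|\tilde g\|_2\le C$. Integration by parts and \eqref{w1} give
\[
\Big|\int(\check w*f_0)g\Big|\le CT^{-\sigma-d}\le CT^{-3d/4}\,T^{2k-2\sigma}.
\]
For small $\eta_0$ it follows that $\langle\bA,\bdelta_n(f_0+g)\rangle\ge cT^{2k-2\sigma}$, and \eqref{shift1} applies.

(b) Let $T\le T'$, and let $g=g_{T,\sigma}$ and $g'=g_{T',\sigma'}$ have independent signs. Each cube of the finer grid lies in a single cube of the coarser one. So, given $g$, the integral $\int gg'/f_0$ is a sum of $T'^d$ terms with independent signs, each of size at most $CT^{-\sigma}T'^{-\sigma'-d}$. Using $\cosh y\le e^{y^2/2}$,
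\[
\E_0\Big(\frac{dP_{T,\sigma}}{dP_0}\frac{dP_{T',\sigma'}}{dP_0}\Big)\le\E\exp\Big(n\int gg'/f_0\Big)\le\exp\{Cx^2(T/T')^{d/2}\}\le1+(T/T')^{d/2}e^{Cx^2}.
\]
The last step uses the convexity of the exponential. Averaging over the $m^2$ pairs proves (b), since the values of $T$ are distinct powers of two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(ii) and Theorem~\ref{thm:adaptive}(iii)]
First let $s\le2k+d/4$. Put $\sigma=\max(s,k+d/4)$, so that $T^*_\sigma\le1/h$. For $0<\eta\le\eta_0$, let $T$ be the power of two in $(\eta T^*_\sigma/2,\eta T^*_\sigma]$. By Lemma~\ref{lem:mix}, the targets of all the alternatives are at distance at least $c\eta^{-2(\sigma-k)}n^{-\alpha(s)}$ from $\bA_n(f_0)$. Moreover, for every event $E$,
\begin{equation}\label{contig}
P_{T,\sigma}(E)\le C_\eta P_0(E)^{1/2}.
\end{equation}
Let $E$ be the event that $\|h^{-2}\tilde\bH-\bA_n(f_0)\|$ exceeds half of that distance. Either $P_0(E)\ge(2C_\eta)^{-2}$ or $P_{T,\sigma}(E^c)\ge1/2$. In both cases the error is at least half the distance, with probability bounded away from zero, at some member of the class. This proves Theorem~\ref{thm:minimax}(ii) for these $s$.

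For $s>2k+d/4$, apply Theorem~\ref{thm:exact}(ii) with $\ell=\min(1,\|\cdot\|)$ at a regular $f_0$. Here $\bZ^{\AD}_{f_0}\ne0$, because $\langle\bA_{f_0},\bGamma_{f_0}\rangle$ is a Schwartz function with positive mean under $f_0$, and so is not constant.

For Theorem~\ref{thm:adaptive}(iii), note that by \eqref{contig} any $o_P$ statement under $P_0$ remains true under $P_{T,\sigma}$. In the first case, $h^{-2}\tilde\bH-\bA_n(f_0)$ is therefore $o_P(n^{-\alpha(s)})$ under $P_{T,\sigma}$. In the second case it is $n^{-1}\sum_i\bxi_{f_0}(\bX_i)+o_P(n^{-1/2})$. The function $\bxi_{f_0}$ is bounded, and integration by parts gives $\int\bxi_{f_0}g_{T,\sigma}=O(T^{-\sigma-d})=o(n^{-1/2})$. So this average has second moment at most $C/n$ for large $n$, with $C$ independent of $\eta$. In both cases we compare with the distance $c\eta^{-2(\sigma-k)}n^{-\alpha(s)}$, and let $n\to\infty$ and then $\eta\to0$.
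\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}(ii)]
Take $f_0$ regular in $\cP(2k+d/4,R)$. Let $x=c_2\sqrt{\log\log n}$, with $c_2$ so small that $e^{Cx^2}\le\sqrt{\log n}$ in Lemma~\ref{lem:mix}(b). For $s\in(k+d/4,2k+d/4)$, let $T(s)$ be the least power of two not smaller than $(n/x)^{2/(4s+d)}$. Then $T(s)\to\infty$ and $hT(s)\to0$ uniformly in $s$, and $nT(s)^{-2s-d/2}\le x$. The densities $f_0+g_{T(s),s}$ belong to $\cP(s,R)$. Their targets are at distance at least $c_3\bar\rho_n(s)$ from $\bA_n(f_0)$.

Let $c$ be small relative to $c_3$, and suppose that the claim fails. Then there are $n_0$ and a set $\mathcal Z$ of positive outer measure such that
\[
\sup_{f\in\cP(s,R)}P_f\{\RE(\tilde\bH)>c\bar\rho_n(s)\}<1/3\qquad\text{for all }s\in\mathcal Z,\ n\ge n_0 .
\]
Each value of $T(s)$ is taken on an interval of length $O(1/\log n)$. So we can choose $s_1<\dots<s_m$ in $\mathcal Z$ with distinct $T(s_j)$ and $m\ge c_{\mathcal Z}\log n$. By Lemma~\ref{lem:mix}(b), the total variation distance between $P_0$ and $\bar P=m^{-1}\sum_jP_{T(s_j),s_j}$ tends to zero.

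Let $E$ be the event that the relative error with respect to $f_0$ is at most $c\bar\rho_n(s_m)$. Then $P_0(E)>2/3$. Since $\bar\rho_n$ is decreasing in $s$, on $E$ the relative error with respect to each $f_0+g_{T(s_j),s_j}$ exceeds $c\bar\rho_n(s_j)$. Hence $\bar P(E)<1/3$, a contradiction.
\end{proof}

\subsection{Failure of uniform consistency}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(iii)]
We construct a continuous path of densities along which the target jumps. Let $f_0$ be the standard normal density, and let $a_0$ be the $(1,1)$ entry of $\bA_{f_0}$. Put
\[
\epsilon_0=\inf\{Q_{f_0}(\bA):A_{11}\le a_0/2\}-Q_{f_0}(\bA_{f_0})>0 .
\]
Fix $u_0>0$ with $\beta(u_0)\le1/4$. For $\eta>0$ define
\[
y_1=4Q_{f_0}(u_0\eta^2\bI_d)+4,\qquad F_y(\bA)=Q_{f_0}(\bA)+y\,\beta(A_{11}/\eta^2),\quad0\le y\le y_1 .
\]
As $\eta\to0$, we have $y_1=O(\eta^{-d-2r})$, and $\beta(A_{11}/\eta^2)=1+O(\eta^{2b})$ uniformly on $A_{11}\ge a_0/4$. Since $2b>d+2r$, we can fix $\eta$ so that
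\[
y_1|\beta(A_{11}/\eta^2)-1|\le\min(1,\epsilon_0/4)\qquad\text{whenever }A_{11}\ge a_0/4 .
\]
It follows that
\begin{align*}
F_y(\bA)&\ge F_y(\bA_{f_0})+\epsilon_0/2&&\text{if }a_0/4\le A_{11}\le a_0/2,\ 0\le y\le y_1,\\
F_0(\bA)&\ge F_0(\bA_{f_0})+\epsilon_0&&\text{if }A_{11}\le a_0/2,\\
F_{y_1}(\bA)&\ge y_1-1\ge F_{y_1}(u_0\eta^2\bI_d)+y_1/2&&\text{if }A_{11}\ge a_0/4 .
\end{align*}

Take an even $\chi\in C_c^\infty(\mathbb R^d)$ with $\int\chi^2=2$, let $T=1/(\eta h)$, and put
\[
f_y(\bx)=f_0(\bx)+y^{1/2}h^2T^{-r}\chi(\bx)\sin(Tx_1).
\]
The perturbation is odd, tends to zero uniformly, and has $\|\cdot\|_{2,k}$ norm at most $Cy_1^{1/2}\eta^{-2}$. So for large $R$ and $n$, every $f_y$ is a density in $\cP(k,R)$.

The Fourier transform of the perturbation is concentrated at bounded distance from $\pm(T,0,\dots,0)$, with rapidly decreasing tails. Its own contribution to $M_{f_y}(\bA)$ therefore tends to $y\beta(A_{11}/\eta^2)$. The cross term with $f_0$ is bounded by a constant times the $L^2$ norm of the perturbation, which tends to zero. By \eqref{mise}, $M_{f_y}\to F_y$ uniformly in $y$ and on compact subsets of $\cF$.

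By Lemma~\ref{lem:target}, all minimizers of $M_{f_y}$ lie in a fixed compact set. So, for large $n$, none of them has $A_{11}\in[a_0/4,a_0/2]$. They have $A_{11}>a_0/2$ when $y=0$, and $A_{11}<a_0/4$ when $y=y_1$.

Fix such an $n$, and designate a minimizer for each $y$. As $[0,y_1]$ is connected, there are arbitrarily close $y,y'$ whose designated minimizers lie on opposite sides of $[a_0/4,a_0/2]$. For small $c$, no matrix has relative error at most $c$ with respect to both. The total variation distance between the laws of the sample under $f_y$ and $f_{y'}$ is arbitrarily small. Hence the supremum of the error probabilities is at least $1/2$.
\end{proof}

\end{document}
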